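\documentclass[12pt]{extarticle}
\usepackage{amsmath, amsthm, amssymb, hyperref}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Hu}{{\rm Hu}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Prob}{{\rm Prob}}
\title{\textbf{Hurwitz Forms and the Characteristic Numbers of Hypersurfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract} \noindent
The characteristic numbers count smooth hypersurfaces of degree $d$ in $\PP^n$
that are tangent to given lines and pass through given points.
They are the multidegrees of the map that takes a hypersurface to its Hurwitz form.
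For $n \geq 7$ we prove that all of them are asymptotic to their B\'ezout bounds
as $d \to \infty$, with a relative error whose maximum is $\exp(-\Theta(d^{n-1}))$.
The proof rests on an estimate for Hurwitz forms that holds along
every non-reduced degeneration.
\end{abstract}

\section{Introduction}

A first guess for the number of solutions to a geometric problem is the product
of the degrees of its equations. The guess is wrong when the equations have
degenerate solutions in common. Steiner's $7776$ conics tangent to five conics,
of which only $3264$ exist, are the best known instance.
We ask how wrong the guess is for hypersurfaces of higher degree.

Let $V$ be the space of complex forms of degree $d \geq 2$ on $\PP^n$, where $n \geq 2$, and set
$$ N \,=\, \dim \PP(V) \,=\, \binom{n+d}{n}-1 . $$
For $0 \leq b \leq N$, the {\em characteristic number} $\chi_b$ is the number of
smooth hypersurfaces of degree $d$ that are tangent to $b$ general lines and
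contain $N-b$ general points. Tangency of $f \in V$ to a line $L$ is expressed by the discriminant
$\Hu_f(L) = {\rm Disc}(f|_L)$. For smooth $f$, this polynomial in $L$ is the
{\em Hurwitz form} of Sturmfels \cite[Example 2.2]{Stu}.
It has degree $2d-2$ in the coefficients of $f$, so $\chi_b \leq (2d-2)^b$.
The excess in this bound comes from the non-reduced hypersurfaces,
whose Hurwitz form is identically zero. Our main result says that their
contribution is negligible, and it gives the order of its logarithm.

\begin{theorem} \label{thm:main}
Fix $n \geq 7$. There are constants $C > c > 0$ such that, for all large $d$,
\begin{equation} \label{eq:main}
 0 \,\,\leq\,\, 1 - \frac{\chi_b}{(2d-2)^b} \,\,\leq\,\, e^{-c\, d^{n-1}}
\end{equation}
holds for every $0 \leq b \leq N$. For $b = N$ the middle term is at least $e^{-C d^{n-1}}$.
\end{theorem}

The rational map $f \mapsto \Hu_f$ is called the {\em Hurwitz map} in \cite{BDFK}.
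It is birational onto its image, and $\chi_N$ is the degree of that image.
Thus the variety of Hurwitz forms has degree $(1-o(1))(2d-2)^N$.
In numerical terms, all but an exponentially small fraction of the paths
of a total degree homotopy for the tangency equations end at smooth hypersurfaces.
Our method also applies when the dimension grows, and it gives a partial
result in the five remaining dimensions.

\begin{theorem} \label{thm:more}
{\rm (a)} Fix $d \geq 3$. For all large $n$ and all $b \leq N$ we have
$1 - \chi_b/(2d-2)^b \leq e^{-N/8}$.

\noindent {\rm (b)} Fix $n \in \{2,3,4,5,6\}$ and let
$\lambda_n = 0.001,\, 0.04,\, 0.15,\, 0.3,\, 0.5$ respectively.
There is $c > 0$ such that (\ref{eq:main}) holds for all large $d$ and all $b \leq \lambda_n N$.
\end{theorem}

The problem of finding the $\chi_b$ goes back to Maillard, Zeuthen and Schubert.
Beyond quadrics, it was solved for plane cubics (see \cite{Alu90}), for plane quartics by Vakil
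\cite{Vak}, and for cubic surfaces by Belotti, Danelon, Fevola and Kretschmer \cite{BDFK}.
Kretschmer \cite{Kre} recently resolved the Hurwitz map for $d=3$ and $d=4$ in every dimension,
and he announced the numbers for plane quintics.
For arbitrary $d$, B\'ezout's bound is exact while $b$ is less than the codimension of
the non-reduced locus. For plane curves, Aluffi \cite{Alu92} found the next two numbers.
That range has length $O(d^{n-1})$, whereas $N$ has order $d^n$.

The difficulty is that the limit of the Hurwitz form along a non-reduced degeneration
depends on the family and not just on its special fiber \cite[Section 3]{Stu}.
Such limits are studied in \cite{BB, EMS, vG, Kat}. We neither classify them nor construct
a resolution. We show that, along any degeneration, the vanishing of the Hurwitz form
forces many {\em linear} functions of $f$ to be small, once the first half of the Taylor
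expansions of the roots of $f$ is known. The linear functions outnumber these
Taylor coefficients by a factor of up to $2^{n-1}$. This is where large $n$ helps.

Section 2 expresses the characteristic numbers through volumes and proves the lower bound
in Theorem \ref{thm:main}. Section 3 contains the estimate for non-reduced degenerations.
In Section 4 we turn it into a bound on the volume, prove both theorems,
and extend the count from tangent lines to tangent curves.

\section{Basics}

We write $\delta = 2d-2$ and $\rho_b = \chi_b/\delta^b$ throughout.
The known cases give an idea of the size of these ratios.

\begin{example}[Small degrees] \rm
For plane conics, cubics and quartics, the number $\chi_N$ equals
$1$, $33616$ and $23011191144$. The B\'ezout bounds are $2^5$, $4^9$ and $6^{14}$,
so $\rho_N$ is about $0.03$, $0.13$ and $0.29$.
For cubic surfaces \cite{BDFK}, the ratio $\rho_{19}$ is about $0.78$.
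\hfill $\Diamond$
\end{example}

Let $I$ be the ideal on $\PP(V)$ generated by the forms $f \mapsto \Hu_f(L)$ for all lines $L$.
Choose a resolution $\widetilde P \to \PP(V)$, an isomorphism outside the zero set of $I$, on which $I$ becomes
the ideal of a divisor $E = \sum_i w_i E_i$. Let $H$ be the pullback of the hyperplane class.
Both $H$ and $T = \delta H - E$ are base point free. By \cite[Section 1]{BDFK},
$$ \chi_b \,\,=\,\, T^b \cdot H^{N-b}, $$
and every solution is counted once. Since
$\delta \chi_b - \chi_{b+1} = E \cdot T^b \cdot H^{N-b-1} \geq 0$, we have
\begin{equation} \label{eq:monotone}
1 \,=\, \rho_0 \,\geq\, \rho_1 \,\geq\, \cdots \,\geq\, \rho_N \,\geq\, 0 .
\end{equation}

For rational $\lambda \in (0,1]$, the class $H - \frac{\lambda}{\delta} E = (1-\lambda) H + \frac{\lambda}{\delta} T$
is nef. Its volume is
\begin{equation} \label{eq:volume}
 v(\lambda) \,\,=\,\, \sum_{b=0}^N \binom{N}{b} \lambda^b (1-\lambda)^{N-b} \rho_b .
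\end{equation}
In particular $v(1) = \rho_N$. Let $\CC[V]_m$ be the space of forms of degree $m$ on $V$.
The asymptotic Riemann--Roch theorem for nef divisors \cite[Corollary 1.4.41]{Laz} gives
\begin{equation} \label{eq:RR}
 v(\lambda) \,\,=\,\, \lim_{m \to \infty}
 \frac{\dim \{ s \in \CC[V]_m : \ord_{E_i}(s) \geq \lambda m w_i/\delta \hbox{ for all } i \}}{\dim \CC[V]_m},
\end{equation}
where $m$ runs over sufficiently divisible integers.

We estimate such dimensions by counting monomials. The use of the law of large numbers
for this purpose is familiar from Diophantine approximation, see e.g.~\cite{FW}.
Let $B(M,p)$ denote a binomial random variable with $M$ trials and success probability $p$.

\begin{lemma} \label{lem:monomials}
Mark $k$ out of $M+1$ variables, where $1 \leq k \leq M$, and let $0 \leq p \leq 1$.
Among all monomials of degree $m$, the fraction whose degree in the marked variables
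is at most $pm$ converges to $\Prob(B(M,p) \geq k)$ as $m \to \infty$.
The same holds with ``less than $pm$''.
\end{lemma}

\begin{proof}
The exponent vectors, divided by $m$, equidistribute in the standard simplex.
The coordinates of a uniform point in that simplex are the gaps between $M$ independent
uniform points in $[0,1]$. The first $k$ gaps have sum at most $p$ if and only if
at least $k$ of these points lie in $[0,p]$.
\end{proof}

A single double hyperplane accounts for the lower bound in Theorem \ref{thm:main}.

\begin{proposition} \label{prop:lower}
Fix $n \geq 2$. There is $C > 0$ with $1 - \rho_N \geq e^{-C d^{n-1}}$ for all large $d$.
\end{proposition}

\begin{proof}
The multiples of the square of a fixed linear form make up a linear space $\Lambda \subset \PP(V)$
of codimension $k = \binom{n+d}{n} - \binom{n+d-2}{n} \sim 2d^{n-1}/(n-1)!$.
The ideal $I$ vanishes on $\Lambda$. Hence the forms counted in (\ref{eq:RR}) for $\lambda = 1$
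vanish to order at least $m/\delta$ along $\Lambda$. By Lemma \ref{lem:monomials},
$$ 1 - \rho_N \,\geq\, \Prob\bigl(B(N,1/\delta) \geq k\bigr)
 \,\geq\, \binom{N}{k} \delta^{-k} (1-1/\delta)^{N}
 \,\geq\, \Bigl(\frac{N}{k\delta}\Bigr)^{k} e^{-2N/\delta}. $$
Here $N/(k\delta)$ tends to $1/(4n)$, and both $k$ and $N/\delta$ are $O(d^{n-1})$.
\end{proof}

\section{Non-reduced degenerations}

We use affine coordinates $x = (x_1,\ldots,x_{n-1})$ and $y$ on $\PP^n$, and we write
$$ f \,\,=\, \sum_{|\alpha|+i \leq d} a_{\alpha,i}\, x^\alpha y^i \,\,=\,\, \sum_{i=0}^d a_i(x)\, y^i . $$
The discriminant ${\rm Disc}_y(f)$ is the Hurwitz form evaluated on the lines $x = {\rm const}$.
Let $K$ be an algebraically closed field containing $\CC$.
An {\em arc of order $w$} is a polynomial $f$ as above, with coefficients in $K[[t]]$, such that
$a_d$ is a unit and ${\rm Disc}_y(f)$ equals $t^w$ times a unit of $K[[t,x]]$.
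Every exceptional divisor is described by such an arc.

\begin{lemma} \label{lem:arcs}
If the coordinates $(x,y)$ are general then, for each $E_i$, there is an arc $f$ of order $w_i$
such that $\ord_t\, s(f) = \ord_{E_i}(s)$ for all forms $s$ on $V$.
\end{lemma}

\begin{proof}
The completed local ring of $\widetilde P$ at the generic point of $E_i$ is a power series ring
in one variable $t$ over $\CC(E_i)$. Let $K$ be the algebraic closure of $\CC(E_i)$.
A local trivialization of $H$ gives $f \in V \otimes K[[t]]$, nonzero modulo $t$,
with $\ord_t\, s(f) = \ord_{E_i}(s)$ for all forms $s$.
By the definition of $w_i$, the series $\Hu_f(L)$ is divisible by $t^{w_i}$ for every complex line $L$,
and it has order exactly $w_i$ for general $L$.
Hence all coefficients of the polynomial ${\rm Disc}_y(f)$ in $x$ are divisible by $t^{w_i}$.
Its constant term has order $w_i$ if the line $x=0$ is general.
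Finally, $a_d$ is the value of $f$ at the common point of the lines $x = {\rm const}$,
so it is a unit if that point is general.
There are only finitely many $E_i$, so one choice of coordinates serves them all.
\end{proof}

Lines through one point are used in a similar way in \cite[Lemma 1.1]{Kre}.
We fix such coordinates for the rest of the paper.
Recall the {\em divided differences} of $f$ with respect to $y$:
\begin{equation} \label{eq:divided}
 f[y_1,\ldots,y_j] \,\,=\,\, \sum_{b=1}^j \frac{f(x,y_b)}{\prod_{c \leq j,\, c \not= b} (y_b-y_c)}
 \,\,=\, \sum_{k \geq j-1} a_k(x)\, S_{k-j+1}(y_1,\ldots,y_j).
\end{equation}
Here $S_l$ is the complete homogeneous symmetric polynomial of degree $l$. We set
$$ h \,=\, \lfloor d/2 \rfloor \qquad \hbox{and} \qquad
 \sigma_J \,=\, 1 - \frac{(d-J)(d-J-1)}{d(d-1)} \quad \hbox{for } 1 \leq J < d. $$
The next result is the key to our theorems. It assumes nothing about the special fiber.

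\begin{theorem} \label{thm:roots}
Let $f$ be an arc of order $w$. There are a ring $\mathcal{O} = K[[t^{1/q}]]$,
rational numbers $\omega_1 \geq \cdots \geq \omega_d = 0$, and polynomials
$\psi_1,\ldots,\psi_d \in \mathcal{O}[x]$ of degree at most $h$, such that:
\begin{itemize}
\item[{\rm (i)}] $\omega_1 + \cdots + \omega_J \,\geq\, \sigma_J\, w/2\,$ for all $1 \leq J < d$;
\item[{\rm (ii)}] for every $j$, the coefficient of $x^\alpha$ in $f[\psi_1,\ldots,\psi_j]$
is zero if $|\alpha| \leq h$, and it is divisible by $t^{\omega_j}$ if $|\alpha| \leq d$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the Abhyankar--Jung Theorem in the following form \cite[Theorem 1.3 and Remark 1.4]{PR}.
If the discriminant of a monic polynomial over $K[[t,x]]$ is a power of $t$ times a unit,
then all its roots lie in $K[[t^{1/q},x]] = \mathcal{O}[[x]]$ for some $q$.
Thus $f = a_d \prod_{b=1}^d (y - \varphi_b)$ with $\varphi_b \in \mathcal{O}[[x]]$.
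This ring is factorial, and the differences of the roots divide the discriminant. Therefore
$$ \varphi_b - \varphi_c \,=\, t^{\epsilon_{bc}} \cdot {\rm unit}, \qquad
\epsilon_{bc} \geq 0, \qquad \sum_{b<c} \epsilon_{bc} \,=\, w/2 . $$

We number the roots greedily from the back, as in Bhargava's $P$-orderings \cite{Bha}.
Take any root as $\varphi_d$. Once $\varphi_{j+1},\ldots,\varphi_d$ are chosen, let $\varphi_j$
be a remaining root that minimizes $\sum_{c>j} \epsilon_{jc}$, and call this minimum $\omega_j$.
Then $\omega_1 + \cdots + \omega_d = w/2$ and
\begin{equation} \label{eq:greedy}
 \sum_{c>j} \epsilon_{bc} \,\,\geq\,\, \omega_j \qquad \hbox{for all } b \leq j .
\end{equation}
In particular, $\omega_{j-1} \geq \sum_{c>j} \epsilon_{j-1,c} \geq \omega_j$.

To prove (i), consider the monic polynomials $p_j(y) = \prod_{c>j}(y-\varphi_c)$ of degree $d-j$.
By (\ref{eq:greedy}), the value $p_j(\varphi_b)$ is divisible by $t^{\omega_j}$ for all $b$.
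Let $A$ be any subset of $\{1,\ldots,d\}$ with $d-J$ elements. Up to sign, the Vandermonde determinant of the
roots indexed by $A$ equals $\det (p_j(\varphi_b))_{j>J,\, b \in A}$. Hence
$$ \sum_{b,c \in A,\,\, b<c} \epsilon_{bc} \,\,\geq\,\, \omega_{J+1} + \cdots + \omega_d . $$
The average of the left hand side over all $A$ is $(1-\sigma_J)w/2$. This gives (i).

To prove (ii), let $\psi_b$ be the sum of the terms of $\varphi_b$ of degree at most $h$ in $x$.
A truncated unit is a unit, so $\psi_b - \psi_c$ is again $t^{\epsilon_{bc}}$ times a unit of $\mathcal{O}[[x]]$.
The difference $\eta_b = \psi_b - \varphi_b$ lies in $\langle x \rangle^{h+1}$, and $2h+2 \geq d+1$.
By Taylor's formula,
$$ f(x,\psi_b) \,\,\equiv\,\, \eta_b \cdot \frac{\partial f}{\partial y}(x,\varphi_b)
\,\,=\,\, \eta_b \cdot t^{\sum_{c \not= b} \epsilon_{bc}} \cdot {\rm unit}
\qquad \hbox{modulo } \langle x \rangle^{d+1}. $$
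Now evaluate the first sum in (\ref{eq:divided}) at $\psi_1,\ldots,\psi_j$, in the ring
$\mathcal{O}[1/t][[x]]$ modulo $\langle x \rangle^{d+1}$. Its $b$th summand is
$\eta_b \cdot t^{\sum_{c>j} \epsilon_{bc}}$ times a unit of $\mathcal{O}[[x]]$.
This has no terms of degree at most $h$, and it is divisible by $t^{\omega_j}$ because of (\ref{eq:greedy}).
\end{proof}

\begin{example}[Multiple hypersurfaces] \rm
Let $f = F^\mu + tG$, where $F$ and $G$ are general of degrees $k$ and $d = k\mu$.
For plane curves this is the family of Katz \cite{Kat} that is discussed in \cite[Section 3]{Stu}.
The roots form $k$ clusters of size $\mu$. We have $\epsilon_{bc} = 1/\mu$ within a cluster
and $\epsilon_{bc} = 0$ otherwise, so $w = k(\mu-1)$. The sequence $\omega_1,\ldots,\omega_d$
takes each of the values $\frac{\mu-1}{\mu},\ldots,\frac{1}{\mu},0$ exactly $k$ times.
In general, the clusters can be nested to any depth.
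\hfill $\Diamond$
\end{example}

\section{The degree of the Hurwitz map}

We now treat the coefficients of the $\psi_b$ as unknowns. Fix $1 \leq j \leq d-h$ and write
$\psi_b = \sum_{|\beta| \leq h} \psi_{b,\beta}\, x^\beta$ for $b = 1,\ldots,j$.
This introduces $jr$ unknowns, where $r = \binom{n-1+h}{n-1}$.
The {\em $j$th block} consists of the coordinates $a_{\alpha,i}$ on $V$ with $i<j$. Its size is
$$ c_j \,\,=\,\, \sum_{i=0}^{j-1} \binom{n-1+d-i}{n-1} . $$
We write $u$ for the list of the other $N+1-c_j$ coordinates.
For $a_{\alpha,i}$ in the block, let $\ell_{\alpha,i}$ be the coefficient of $x^\alpha$ in
$f[\psi_1,\ldots,\psi_{i+1}]$. By (\ref{eq:divided}),
\begin{equation} \label{eq:triangular}
 \ell_{\alpha,i} \,\,=\,\, a_{\alpha,i} \,+ \sum_{k>i,\,\, \alpha' \leq \alpha}
 a_{\alpha',k} \cdot \bigl(\hbox{coefficient of $x^{\alpha-\alpha'}$ in } S_{k-i}(\psi_1,\ldots,\psi_{i+1})\bigr).
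\end{equation}
This system is unitriangular. Solving it expresses each $a_{\alpha,i}$ in the block as a
linear form in $(\ell,u)$ whose coefficients are polynomials in $\psi$.

We need a bound on these polynomials. The equations (\ref{eq:triangular}) are homogeneous if
$\psi_{b,\beta}$ has bidegree $(|\beta|,1)$ and both $a_{\alpha,i}$ and $\ell_{\alpha,i}$ have bidegree $(|\alpha|,-i)$.
So, in the expression for $a_{\alpha,i}$, the variable with index $(\alpha',k)$ has a coefficient of
bidegree $(|\alpha|-|\alpha'|,\,k-i)$. Both entries are at most $d$.
If we give $\psi_{b,\beta}$ the {\em weight} $d|\beta|+1$, then all these coefficients have weight at most $d^2+d$.

Next, set $\ell_{\alpha,i} = 0$ whenever $|\alpha| \leq h$. There are exactly $jr$ such variables,
because $h+j \leq d$. From now on $\ell$ denotes the remaining $c_j - jr$ variables.
We obtain a polynomial map
$$ \Phi_j \,:\,\, \CC^{jr} \times \CC^{c_j-jr} \times \CC^{N+1-c_j} \,\longrightarrow\, V, \qquad
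 (\psi,\ell,u) \,\mapsto\, f , $$
which is linear in $(\ell,u)$. Note that source and target have the same dimension.

Fix an integer $1 \leq J \leq d-h$ and a rational number $0 < \theta \leq 1/J$.
We call $s \in \CC[V]_m$ {\em admissible} if, for each $j \leq J$, every monomial of
$s \circ \Phi_j$ has degree at least $\theta j m$ in the variables $\ell$.
These are linear conditions on $s$, and they do not refer to any degeneration.

\begin{proposition} \label{prop:admissible}
If $s \in \CC[V]_m$ is admissible then $\ord_{E_i}(s) \geq m \theta \sigma_J w_i/2$ for all $i$.
\end{proposition}

\begin{proof}
Let $j \leq J$. The map $\Phi_J$ factors through $\Phi_j$, by a polynomial map that retains
$\psi_1,\ldots,\psi_j$ and the $\ell_{\alpha,k}$ with $k<j$.
Consider a monomial of $s \circ \Phi_J$, and let $m_k$ be its degree in the variables $\ell_{\alpha,k}$.
It follows that $m_0 + \cdots + m_{j-1} \geq \theta j m$ for all $j \leq J$.

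Let $f$ be the arc of $E_i$ from Lemma \ref{lem:arcs}. By Theorem \ref{thm:roots}\,(ii), we have
$f = \Phi_J(\psi,\ell,u)$ for a point with coordinates in $\mathcal{O}$ at which each
$\ell_{\alpha,k}$ is divisible by $t^{\omega_{k+1}}$.
The $\omega_j$ are non-increasing and nonnegative. Summation by parts shows that our monomial has order at least
$$ \sum_{k=0}^{J-1} m_k\, \omega_{k+1} \,\,\geq\,\, \theta m \,(\omega_1 + \cdots + \omega_J) $$
at this point. Now apply Theorem \ref{thm:roots}\,(i).
\end{proof}

It remains to see that almost all forms are admissible.
The following bound is valid for all $n$ and $d$.

\begin{proposition} \label{prop:count}
Let $\tau_1,\ldots,\tau_J \in (0,1]$, and let $0 < \lambda \leq \min\{1,\,(d-1)\theta\sigma_J\}$ be rational. Then
\begin{equation} \label{eq:count}
 1 - v(\lambda) \,\,\leq\,\, \sum_{j=1}^J \Bigl( \Prob\bigl(B(N,\tau_j) < c_j\bigr) \,+\,
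 K_j \cdot \Prob\bigl(B(N,\theta j) \geq c_j - jr\bigr) \Bigr),
\end{equation}
where
$$ K_j \,\,=\,\, \binom{N}{jr} \biggl( \frac{\tau_j (d^2+d)}{G} \biggr)^{\! jr}
\qquad \hbox{and} \qquad G \,\,= \prod_{|\beta| \leq h} (d|\beta|+1)^{1/r} . $$
\end{proposition}

\begin{proof}
We have $\lambda/\delta \leq \theta \sigma_J/2$. By (\ref{eq:RR}) and Proposition \ref{prop:admissible},
it suffices to bound the codimension of the space of admissible forms in $\CC[V]_m$,
relative to $\dim \CC[V]_m \sim m^N/N!$.

Let $U \subset \CC[V]_m$ be spanned by the monomials that have degree at most $\tau_j m$
in the $j$th block for all $j \leq J$. By Lemma \ref{lem:monomials}, the relative codimension of $U$ is
asymptotically at most $\sum_j \Prob(B(N,\tau_j) < c_j)$.

Fix $j$ and put $R = jr$. For $s \in U$, the polynomial $s \circ \Phi_j$ is homogeneous
of degree $m$ in the $N+1-R$ variables $(\ell,u)$. The coordinates outside the block do not involve $\psi$,
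so $s \circ \Phi_j$ has weight at most $\tau_j m (d^2+d)$ in $\psi$.
The $j$th condition for admissibility asks that the coefficients of the monomials of degree
less than $\theta j m$ in $\ell$ vanish. As $m \to \infty$, the number of such monomials
that can occur is asymptotically at most
$$ \frac{\bigl(\tau_j m (d^2+d)\bigr)^R}{R!\,\, G^R} \cdot
 \frac{m^{N-R}}{(N-R)!} \cdot \Prob\bigl(B(N-R,\theta j) \geq c_j - R\bigr). $$
The first factor counts the monomials in $\psi$, whose variables have weights with product $G^R$.
The other two count the monomials in $(\ell,u)$, by Lemma \ref{lem:monomials}.
We divide by $m^N/N!$, and we replace $B(N-R,\theta j)$ by $B(N,\theta j)$,
which can only increase the probability. Summing over $j$ gives (\ref{eq:count}).
\end{proof}

To evaluate (\ref{eq:count}) we use the two Chernoff bounds
\begin{equation} \label{eq:chernoff}
\begin{array}{rcll}
 \Prob\bigl(B(N,p) \geq k\bigr) & \leq & z^{-k} \bigl(1+(z-1)p\bigr)^N & \hbox{for all } z \geq 1, \smallskip \\
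 \Prob\bigl(B(N,p) < k\bigr) & \leq & e^{-k/20200} & \hbox{if } Np = 1.01\,k .
\end{array}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In the first part of the proof, $n \geq 2$ is arbitrary but fixed, and $d \to \infty$. We choose
$$ J \,=\, \lfloor 0.295\, d \rfloor \qquad \hbox{and} \qquad \tau_j \,=\, \min\{1,\, 1.01\, c_j/N\}. $$
Then $\sigma_J$ tends to $1 - 0.705^2$, which exceeds $1/2$.
The first term in each summand of (\ref{eq:count}) is zero if $\tau_j = 1$.
Otherwise it is at most $e^{-c_1/20200}$, and $c_1 \sim d^{n-1}/(n-1)!$.

For the second term, write $\xi = j/d$. All error terms below are uniform in $1 \leq j \leq J$. We have
$$ c_j \,=\, (1+o(1)) \bigl(1-(1-\xi)^n\bigr) N \qquad \hbox{and} \qquad
 jr \,=\, (1+o(1))\, n\, 2^{1-n} \xi N . $$
Hence $c_j - jr = (g_n(\xi) + o(\xi))N$, where
$$ g_n(\xi) \,\,=\,\, 1 - (1-\xi)^n - n\, 2^{1-n} \xi . $$
This function is concave in $\xi$, vanishes at $0$, and is non-decreasing in $n$.

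The numbers $|\beta|/h$ equidistribute in $[0,1]$ with density $(n-1)\zeta^{n-2}$.
The mean of $\log \zeta$ for this density is $-1/(n-1)$, so $G \sim \frac{1}{2} d^2 e^{-1/(n-1)}$.
Moreover $c_j/(jr) \leq c_1/r$, and $c_1/r$ tends to $2^{n-1}$.
Using $\binom{N}{R} \leq (eN/R)^R$ and $\tau_j N \leq 1.01\, c_j$, we find
\begin{equation} \label{eq:cost}
 \log K_j \,\leq\, (k_n + o(1))\, \xi N, \qquad \hbox{where} \quad
 k_n \,=\, n\, 2^{1-n} \log\bigl(1.01 \cdot 2^n e^{n/(n-1)}\bigr).
\end{equation}

Now let $n \geq 7$. Then $k_n \leq k_7 = 0.6593\ldots < 0.66$. We take $\theta = 2/d$.
For large $d$ we have $(d-1)\theta\sigma_J > 1$, so $\lambda = 1$ is allowed in Proposition \ref{prop:count}.
We claim that for each $\xi \in (0,\,0.295]$ there is $z \in \{2,5\}$ with
\begin{equation} \label{eq:rate}
 g_7(\xi) \log z \,-\, \log\bigl(1+2(z-1)\xi\bigr) \,\,\geq\,\, 0.67\, \xi .
\end{equation}
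The only numerical inputs are $g_7(0.1) > 0.51$ and $g_7(0.295) > 0.881$.
If $\xi \leq 0.1$ then $g_7(\xi) \geq 5.1\,\xi$ by concavity. With $z=2$, the left hand side of (\ref{eq:rate}) is at least
$(5.1 \log 2 - 2)\,\xi > 1.5\,\xi$.
If $0.1 \leq \xi \leq 0.295$ then we take $z=5$ and bound $\log(1+8\xi)$ by its tangent line at $\xi = 1/4$.
The left hand side of (\ref{eq:rate}) is then at least the concave function
$$ g_7(\xi) \log 5 \,-\, \log 3 \,-\, (8\xi-2)/3 . $$
Its values at the two endpoints exceed $0.122$ and $0.199$, while those of $0.67\,\xi$ are
$0.067$ and $0.19765$. This proves the claim.

By (\ref{eq:chernoff}), (\ref{eq:cost}) and (\ref{eq:rate}), the second term in the $j$th summand of
(\ref{eq:count}) is at most $\exp(-(0.01-o(1))\,\xi N)$. Here $\xi N \geq N/d \geq d^{n-1}/n!$.
There are fewer than $d$ summands, so $1-\rho_N = 1 - v(1) \leq e^{-c\,d^{n-1}}$ for some $c>0$ and all large $d$.
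Together with (\ref{eq:monotone}) this proves (\ref{eq:main}).
The last assertion is Proposition \ref{prop:lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more}]
(a) Take $J = 1$, $\tau_1 = 1$ and $\theta = d/(2d-2) \leq 3/4$. Since $\sigma_1 = 2/d$, we may use $\lambda = 1$.
For fixed $d$ and $n \to \infty$ we have $c_1/N \to 1$ and $r = O(N^{1/2})$. Hence
$K_1 \leq (N(d^2+d))^r = e^{o(N)}$. With $z=2$ in (\ref{eq:chernoff}), Proposition \ref{prop:count} gives
$$ 1 - \rho_N \,\,\leq\,\, e^{o(N)} \cdot 2^{-N} (7/4)^N . $$
We conclude by (\ref{eq:monotone}) and $\log(8/7) > 1/8$.

(b) Keep $J$ and $\tau_j$ from the previous proof, and take $\theta = 2\lambda_n/d$.
Then $\lambda = \lambda_n$ is allowed for large $d$. By concavity, $g_n(\xi) \geq \gamma_n \xi$ on $[0,\,0.295]$
for any $\gamma_n \leq g_n(0.295)/0.295$. With $z = \gamma_n/(2\lambda_n)$ in (\ref{eq:chernoff}) we get
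$$ \Prob\bigl(B(N,\theta j) \geq c_j - jr\bigr) \,\leq\, e^{-(\kappa_n - o(1))\,\xi N}, \qquad
 \kappa_n \,=\, \gamma_n \log \frac{\gamma_n}{2\lambda_n} - \gamma_n + 2\lambda_n . $$
The following table shows that $\kappa_n$ exceeds the constant $k_n$ in (\ref{eq:cost}):
$$ \begin{array}{c|ccccc}
 n & 2 & 3 & 4 & 5 & 6 \\ \hline
 \lambda_n & 0.001 & 0.04 & 0.15 & 0.3 & 0.5 \\
 \gamma_n & 0.705 & 1.45 & 2.05 & 2.48 & 2.78 \\
 \kappa_n > & 3.43 & 2.83 & 2.18 & 1.63 & 1.06 \\
 k_n < & 3.40 & 2.70 & 2.06 & 1.48 & 1.01
\end{array} $$
As before, $1 - v(\lambda_n) \leq e^{-c' d^{n-1}}$ for some $c'>0$.
A median of $B(N,\lambda_n)$ is at least $\lfloor \lambda_n N \rfloor$.
So, for $b \leq \lambda_n N$, formulas (\ref{eq:monotone}) and (\ref{eq:volume}) imply
$$ 1 - v(\lambda_n) \,\,\geq\,\, (1-\rho_b) \cdot \Prob\bigl(B(N,\lambda_n) \geq b\bigr) \,\,\geq\,\, (1-\rho_b)/2 . \qedhere $$
\end{proof}

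We return to Steiner's problem, in which the lines are replaced by curves.
The forms in $V$ that are tangent to a general translate of a smooth curve of degree $p$ and genus $g$
make up a hypersurface of degree $2pd+2g-2$. The product of these degrees is asymptotically the right count.

\begin{corollary}
Let $n \geq 7$, and let $d$ and $c$ be as in Theorem \ref{thm:main}.
Let $C_1,\ldots,C_N$ be general translates of smooth irreducible curves in $\PP^n$,
where $C_i$ has degree $p_i$ and genus $g_i$. The number of smooth hypersurfaces of degree $d$
that are tangent to all $C_i$ equals
$$ (1-\varepsilon) \prod_{i=1}^N \,(2p_i d + 2g_i - 2), \qquad \hbox{where} \quad 0 \leq \varepsilon \leq e^{-c\,d^{n-1}} . $$
\end{corollary}

\begin{proof}
The contact theorem of Fulton, Kleiman and MacPherson \cite{FKM} states that this number is obtained by expanding
$\prod_i \bigl(p_i T + (2p_i+2g_i-2) H\bigr)$ and substituting $\chi_b$ for $T^b H^{N-b}$.
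The coefficient of $H$ is the Hurwitz degree of $C_i$, and it is zero for a line.
All coefficients are nonnegative, and substituting $\delta^b$ instead gives the displayed product.
Now apply (\ref{eq:main}).
\end{proof}

\begin{remark} \rm
We do not prove that $\rho_N$ tends to $1$ for $n \leq 6$, so plane curves and surfaces in $\PP^3$
are covered only in the range of Theorem \ref{thm:more}\,(b).
The obstacle is the factor $K_j$, which accounts for the unknown Taylor coefficients of the roots.
We expect that Theorem \ref{thm:main} holds for all $n \geq 2$.
Tangency to linear spaces of dimension two or more, which is expressed by the
higher associated forms, is also not treated here.
\end{remark}

\end{document}
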